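\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EW}{\mathbf{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\DeclareMathOperator{\sgn}{sgn}

\title{Diffusive estimates for random walks on graphs\\ of polynomial growth via entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganguly, Lee, and Peres proved that on a stationary random graph of weakly annealed
polynomial growth, the random walk is at most diffusive at infinitely many times, and every
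harmonic function of sublinear growth is constant. We give a short, self-contained proof of
both results. It rests on an inequality for the random walk $\{X_n\}$ started at any vertex
$\rho$ of any locally finite graph $G$:
\[
\sum_{n=1}^{N}\frac{\EW\left[d_G(\rho,X_n)^2\right]}{n^2}\leq 8\log|B^G_\rho(N+1)|+3\,.
\]
The inequality is obtained by comparing one step of the walk with its time reversal and then
summing by parts.

Separately, we give an example showing that an almost sure diffusive bound may require the
times to depend on the graph.
\end{abstract}

\tableofcontents

\section{Introduction}

After $n$ steps, the random walk on $\Z^d$ has mean squared displacement of order $n$. If one
knows only that a graph has polynomial volume growth, the Varopoulos--Carne inequality
\cite{Carne,Var} gives the bound $O(n\log n)$, and an example of Barlow and Perkins \cite{BP}
shows that the logarithm is sometimes needed. Ganguly, Lee, and Peres \cite{GLP} showed that
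on a stationary random graph it can be removed at infinitely many times. The purpose of this
paper is to give an elementary proof of their theorem.

All graphs below are simple, connected, and locally finite, with at least one edge. Given a
rooted graph $(G,\rho)$, let $d_G$ be the graph metric and $B^G_x(r)$ the closed ball of radius
$r$ about $x$, and abbreviate $|x|=d_G(\rho,x)$. Let $\{X_n\}$ be the simple random walk with
$X_0=\rho$. We write $\EW$ for expectation over the walk with the rooted graph held fixed, and
reserve $\E$ and $\Pr$ for the choice of $(G,\rho)$. Denote by $p_n$ the law of $X_n$ given
$(G,\rho)$, and set
\[
M_n=\EW\left[|X_n|^2\right],\qquad H(X_n)=-\EW\left[\log p_n(X_n)\right],\qquad
H_n=\E\left[H(X_n)\right].
\]
Thus $M_n$ and $H(X_n)$ are functions of $(G,\rho)$, while the annealed entropy $H_n$ is a
number. Logarithms are natural.

\paragraph{Stationary graphs and harmonic functions.}
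A function $h$ on the vertices of $G$ is \emph{harmonic} if its value at each vertex is the
average of its values at the neighbors. It has \emph{sublinear growth} if $h(x)/|x|\to0$ as
$|x|\to\infty$, a property that does not depend on the root.

\begin{definition}
A random rooted graph $(G,\rho)$ is \emph{stationary} if $(G,X_1)$ has the same law as
$(G,\rho)$. It has \emph{weakly annealed polynomial growth} if, for some $s,c\geq0$,
\begin{equation}\label{eq:growth}
\E\left[\log|B^G_\rho(r)|\right]\leq s\log r+c\qquad\forall r\geq1\,.
\end{equation}
By Jensen's inequality, this follows from \emph{annealed polynomial growth}, which means that
$\E|B^G_\rho(r)|\leq O(r^s)$.
\end{definition}

Benjamini, Duminil-Copin, Kozma, and Yadin \cite{BDKY} established the next result for graphs
of annealed polynomial growth on which the walk is assumed to be at most diffusive. The form
stated here is the main theorem of \cite{GLP}.

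\begin{theorem}[{\cite[Thm.~1.3]{GLP}}]\label{thm:main}
Let $(G,\rho)$ be a stationary random graph satisfying \eqref{eq:growth}. Almost surely, every
harmonic function of sublinear growth on $G$ is constant.
\end{theorem}

The difficulty is to find times at which the displacement and the entropy increment are both
small. We prove the diffusive estimate of \cite{GLP} in the following stronger form.

\begin{theorem}\label{thm:goodtimes}
Let $(G,\rho)$ be a stationary random graph satisfying \eqref{eq:growth}, and put $C=9s+1$.
There are deterministic times $t_1<t_2<\cdots$ such that
\begin{equation}\label{eq:goodtimes}
\E[M_{t_n}]\leq Ct_n\qquad\text{and}\qquad H_{t_n}-H_{t_n-1}\leq\frac{C}{t_n}
\qquad\forall n\geq1\,.
\end{equation}
In particular:
\begin{enumerate}
\item For every $\e>0$ and $n\geq1$, we have $\Pr\left(M_{t_n}\leq(C/\e)\,t_n\right)\geq1-\e$.
\item Almost surely, $M_t/t$ is bounded along an infinite subsequence of $\{t_n\}$.
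\end{enumerate}
\end{theorem}

Assertion (1) and the entropy bound give Theorems 1.4 and 1.6 of
\cite{GLP}.\footnote{The increment is printed as $H_{t_n}-H_{t_{n-1}}$ in
\cite[Thm.~1.6]{GLP}. The quantity estimated there (see \cite[Thm.~3.2]{GLP}) and used in the
application is $H_{t_n}-H_{t_n-1}$. Our numbering follows the arXiv version.}
The argument there yields a constant exponential in $1/\e$ in place of $C/\e$, and does not
bound $\E[M_{t_n}]$. Assertion (2) is the almost sure form of the estimate.

Theorem~\ref{thm:goodtimes} comes from an inequality in which stationarity plays no role.

\begin{theorem}\label{thm:sum}
For every rooted graph $(G,\rho)$ and every $N\geq1$,
\[
\sum_{n=1}^N\frac{M_n}{n^2}\leq8\log|B^G_\rho(N+1)|+3\,.
\]
\end{theorem}

Comparing with the harmonic series, one sees that \emph{every} graph with
$|B^G_\rho(r)|\leq O(r^s)$ satisfies $\liminf_n M_n/n\leq8s$.

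It is natural to ask whether, in assertion (1), the quantifier over $n$ can be moved inside the
probability, or whether the subsequence in (2) can be made deterministic. (The abstract of
\cite{GLP} could be read in the latter way, although that is not what is proved there.) The
first part of the next theorem shows that neither is possible. Its proof, in
Section~\ref{sec:example}, is not needed for the results above.

\begin{theorem}\label{thm:example}
Each of the following properties is satisfied by some $18$-regular stationary random graph.
\begin{enumerate}
\item The graph has annealed polynomial growth, and for every deterministic sequence
$t_n\to\infty$, almost surely $\sup_n M_{t_n}/t_n=\infty$.
\item There are a constant $C>0$ and a deterministic sequence $t_n\to\infty$ such that, almost
surely, $|B^G_\rho(r)|\leq Cr^C$ for all $r\geq1$ and $M_{t_n}\geq C^{-1}t_n\log t_n$ for all
$n\geq1$.
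\end{enumerate}
\end{theorem}

The second part sharpens \cite[Thm.~1.5]{GLP}, whose construction achieves any rate
$o(t\log t)$ on graphs of maximum degree four.

\subsection{From diffusive times to harmonic functions}\label{sec:harmonic}

For probability measures $p\ll q$ on a finite set, let $\KL{p}{q}=\sum p\log(p/q)$ denote the
relative entropy. Our only tool is the following inequality from the entropy method of
\cite{BDKY}. See also \cite[Lem.~17]{BDKY2} and \cite{Ozawa}, and \cite[Lem.~2.1]{EM} for a
version with better constants.

\begin{lemma}\label{lem:entropy}
For every real-valued function $f$,
\[
\left(\sum f\cdot(p-q)\right)^2\leq2\,\KL{p}{q}\sum f^2\cdot(p+q)\,.
\]
\end{lemma}

\begin{proof}
Since $\log u\leq u-1$,
\[
\KL{p}{q}=-2\sum_{p>0}p\log\sqrt{q/p}\geq2-2\sum\sqrt{pq}=\sum(\sqrt p-\sqrt q)^2\,.
\]
Now write $p-q=(\sqrt p-\sqrt q)(\sqrt p+\sqrt q)$, apply Cauchy--Schwarz, and use
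$(\sqrt p+\sqrt q)^2\leq2(p+q)$.
\end{proof}

For a fixed rooted graph and $n\geq1$, let $I_n=H(X_n)-H(X_n\mid X_1)$ be the mutual
information of $X_1$ and $X_n$. Equivalently, $I_n$ is the relative entropy of the law of
$(X_1,X_n)$ with respect to $p_1\otimes p_n$. By the Markov property, $H(X_n\mid X_1)$ is the
entropy of the position of an $(n-1)$-step walk started at $X_1$, averaged over $X_1$. Hence
for a stationary random graph satisfying \eqref{eq:growth},
\begin{equation}\label{eq:increment}
H_n-H_{n-1}=\E[I_n]\geq0\,.
\end{equation}
All terms are finite because $H(X_n)\leq\log|B^G_\rho(n)|$.

We now deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:goodtimes}. This step follows
\cite{BDKY,GLP}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a rooted graph \emph{good} if there is a number $a<\infty$ such that $M_n/n+nI_n\leq a$
for infinitely many $n$. By \eqref{eq:goodtimes}, \eqref{eq:increment}, and Fatou's lemma,
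$(G,\rho)$ is almost surely good. By stationarity, so is $(G,X_k)$ for every $k$. The walk
reaches each vertex with positive probability, so almost surely $(G,x)$ is good for all
vertices $x$.

As $G$ is connected, it remains to show that if $(G,\rho)$ is good and $h$ is a harmonic
function of sublinear growth, then $h$ equals $h(\rho)$ on the neighbors of $\rho$. We may
assume that $h(\rho)=0$. Apply Lemma~\ref{lem:entropy} with $p$ the law of $(X_1,X_n)$,
$q=p_1\otimes p_n$, and $f(x,y)=\sgn(h(x))\,h(y)$. Since $\{h(X_n)\}$ is a martingale,
$\sum fp=\EW|h(X_1)|$ and $\sum fq=0$. For each $\eta>0$ there is a $b_\eta<\infty$ such that
$h(x)^2\leq\eta|x|^2+b_\eta$ for all $x$. Thus for infinitely many $n$,
\[
\left(\EW|h(X_1)|\right)^2\leq4I_n\,\EW\left[h(X_n)^2\right]
\leq\frac{4a}{n}\left(\eta an+b_\eta\right).
\]
Letting $n\to\infty$ and then $\eta\to0$ gives $\EW|h(X_1)|=0$.
\end{proof}

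\subsection{Speed via entropy}

The proof of the diffusive estimate in \cite{GLP} is the only earlier one that we know of. It
shows that the random graph is reversible, passes to finite balls by mass transport, embeds
these balls in Hilbert space at each scale using random partitions, and applies martingale
concentration. It must then locate long runs of scales on which the volume growth is
controlled. None of these steps is needed here. We simply use Lemma~\ref{lem:entropy} a second
time, now to compare the law of $(X_n,X_{n-1})$ with that of $(X_n,X_{n+1})$.

The principle that entropy production limits the growth of the displacement is due to Nash
\cite{Nash}. It was developed by Bass \cite{Bass} and, on graphs, by Barlow \cite{Barlow}.
Erschler and Karlsson \cite{EK} gave a discrete-time version for groups.
Lemma~\ref{lem:step} below is a second-moment inequality of this kind. Playing the forward step
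against the backward one is also the idea behind the martingale decomposition of \cite{NPSS},
which is used in \cite{GLP}.

In Nash's method, a diffusive bound at all times is obtained with the help of an on-diagonal
heat kernel estimate that matches the volume growth. We have no such estimate. Our observation
is that none is required for a bound on logarithmic average: after the one-step inequality is
summed with weights $1/n$, as in the classical proof of Hardy's inequality, the entropy
increments telescope and the displacement term is absorbed into the left-hand side. The volume
then enters at a single radius.

\section{Diffusive estimates}

Fix a rooted graph $(G,\rho)$. We work with the entropy of $X_n$ relative to the degree measure,
\[
Q_n=\EW\left[\log\frac{\deg(X_n)}{p_n(X_n)}\right].
\]
Note that $Q_0=\log\deg(\rho)\geq0$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
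Q_N\leq\log\sum_{x\in B^G_\rho(N)}\deg(x)\leq2\log|B^G_\rho(N+1)|\,.
\end{equation}

\subsection{Reversing one step}

\begin{lemma}\label{lem:step}
For every $n\geq1$, we have $Q_n\geq Q_{n-1}$ and
\[
(M_{n+1}-M_{n-1})^2\leq16\,M_n\,(Q_n-Q_{n-1})\,.
\]
\end{lemma}

\begin{proof}
Let $p$ be the law of $(X_n,X_{n-1})$ and $q$ the law of $(X_n,X_{n+1})$. Both are supported on
finitely many pairs of adjacent vertices, and for adjacent $x,y$,
\[
p(x,y)=\frac{p_{n-1}(y)}{\deg(y)}\,,\qquad q(x,y)=\frac{p_n(x)}{\deg(x)}\,.
\]
If $p(x,y)>0$ then $p_n(x)>0$, so $p\ll q$. These formulas show that $\KL{p}{q}=Q_n-Q_{n-1}$.

Take $f(x,y)=|y|^2-|x|^2-1$, so that $\sum f\cdot(q-p)=M_{n+1}-M_{n-1}$. For adjacent $x,y$,
either $|y|=|x|\pm1$ and $f(x,y)=\pm2|x|$, or $|y|=|x|\geq1$ and $f(x,y)=-1$. In both cases
$f(x,y)^2\leq4|x|^2$, and therefore $\sum f^2\cdot(p+q)\leq8M_n$. Now apply
Lemma~\ref{lem:entropy}.
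\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $S=\sum_{n=1}^NM_n/n^2$. Lemma~\ref{lem:step} and the inequality $4\sqrt{uv}\leq u+4v$ give
\[
\frac{M_{n+1}-M_{n-1}}{n}\leq\frac{M_n}{n^2}+4(Q_n-Q_{n-1})\,.
\]
Sum over $n=1,\ldots,N$. The right-hand side contributes at most $S+4Q_N$. On the left, collect
the coefficients of each $M_n\geq0$ and use $M_0=0$, $M_1=1$:
\[
\sum_{n=1}^N\frac{M_{n+1}-M_{n-1}}{n}
\geq-\frac12+\sum_{n=2}^N\left(\frac1{n-1}-\frac1{n+1}\right)M_n
\geq-\frac12+2(S-1)\,.
\]
Hence $S\leq4Q_N+\frac52$, and \eqref{eq:jensen} finishes the proof.
\end{proof}

\subsection{Choosing the times}

\begin{proof}[Proof of Theorem~\ref{thm:goodtimes}]
Take expectations in Theorem~\ref{thm:sum}, and add the bound
$\sum_{n=1}^N(H_n-H_{n-1})=H_N\leq\E\log|B^G_\rho(N+1)|$. By \eqref{eq:growth}, for every
$N\geq1$,
\[
\sum_{n=1}^N\frac1n\left[\frac{\E[M_n]}{n}+n(H_n-H_{n-1})\right]\leq9s\log(N+1)+9c+3\,.
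\]
Since $\sum_{n=1}^N1/n\geq\log(N+1)$, the expression in brackets is at most $9s+1$ for
infinitely many $n$. Both of its terms are non-negative, the second by \eqref{eq:increment}, so
these times satisfy \eqref{eq:goodtimes}. Assertion (1) follows from Markov's inequality, and
(2) from Fatou's lemma.
\end{proof}

The proofs of Theorems~\ref{thm:main}--\ref{thm:sum} are now complete.

\section{Exceptional times}\label{sec:example}

We turn to Theorem~\ref{thm:example}. As in \cite[Sec.~4]{GLP}, superdiffusivity will come from
stretched finite graphs on which the walk is ballistic for a while. Here these graphs are placed
in fibers over $\Z$, one for each dyadic scale, so that the scales can be tuned independently.
This arrangement is modeled on Laakso's spaces \cite{Laakso} and on the diagonal products of
Brieussel and Zheng \cite{BZ}.

\subsection{Graphs fibered over the line}

Erd\H{o}s and Sachs \cite{ES} showed that there are $3$-regular graphs of girth at least $g$
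with $2^{O(g)}$ vertices. Passing to bipartite double covers, we obtain a constant $A\geq 1$
and, for each $k\geq1$, a connected $3$-regular bipartite graph $F_k$ with girth greater than
$2k$ and at most $A^k$ edges. Color the two sides of $F_k$ with $0$ and $1$.

The transition operator of the $3$-regular tree has $\ell_2$ norm $2\sqrt2/3<2^{-1/12}$
\cite{Kesten}. A ball of radius $k$ in the tree covering $F_k$ contains at most one lift of each
vertex of $F_k$. Hence the transition matrix $P$ of $F_k$ satisfies
\begin{equation}\label{eq:spread}
\max_{u,v}P^m(u,v)\leq\max_{u,v}P^k(u,v)\leq2^{-k/12}\qquad\forall m\geq k\,.
\end{equation}

Let $U$ be a $2$-adic integer with i.i.d.\ uniform binary digits. Almost surely $U\notin\Z$. The
\emph{level} $\lambda(x)\geq0$ of a site $x\in\Z$ is the position of the lowest non-zero digit
of $x+U$, and its \emph{color} is the next digit. The sites of level $j$ form a coset of
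$2^{j+1}\Z$, along which the colors alternate. Adjacent sites have different levels.

Let $K_0,K_1,\ldots$ be a sequence of positive integers, possibly random but independent of $U$,
and let $\Omega=\prod_{j\geq0}E(F_{K_j})$ be the product of the edge sets. Join
$(x,\omega),(y,\omega')\in\Z\times\Omega$ by an edge if $|x-y|=1$ and:
\begin{enumerate}
\item For each $z\in\{x,y\}$, the edges $\omega_{\lambda(z)}$ and $\omega'_{\lambda(z)}$ have
the same endpoint of the color of $z$.
\item For $j\notin\{\lambda(x),\lambda(y)\}$, we have $\omega_j=\omega'_j$.
\end{enumerate}
Every vertex has degree $2\cdot3\cdot3=18$. Given $U$ and $\{K_j\}$, choose $\sigma\in\Omega$
with independent uniform coordinates. Put $\rho=(0,\sigma)$, and let $G$ be the component of
$\rho$.

The random walk on $G$ projects to the simple random walk on $\Z$. At each step, the two
affected coordinates are resampled independently and uniformly among their three allowed values.
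This resampling preserves the uniform product measure on $\Omega$, and $U\pm1$ has the law of
$U$. So if $X_1=(x,\sigma')$, then $(U+x,\{K_j\},\sigma')$ has the law of $(U,\{K_j\},\sigma)$.
The rooted graph built from the first triple is isomorphic to $(G,X_1)$, and thus $(G,\rho)$ is
stationary.

The interval $[-r,r]$ contains at most one site $z$ with $2^{\lambda(z)}>2r$, and the coordinate
$\omega_{\lambda(z)}$ takes at most three values on $B^G_\rho(r)$. Therefore
\begin{equation}\label{eq:volume}
|B^G_\rho(r)|\leq3(2r+1)\prod_{j\,:\,2^j\leq2r}A^{K_j}\,.
\end{equation}

\subsection{The rate of escape}

\begin{lemma}\label{lem:escape}
If $K_j=k\geq120$ and $k4^{j+2}\leq t<k4^{j+3}$, then $M_t\geq kt/160^2$.
\end{lemma}

\begin{proof}
Put $L=2^{j+1}$, so that $4kL^2\leq t<16kL^2$. Consider a path in $G$ starting at $\rho$. Say
that it makes a \emph{crossing} whenever its projection arrives at a level-$j$ site different
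from the previous level-$j$ site visited. Each crossing takes at least $L$ steps. Once a
level-$j$ site has been visited, define the \emph{pivot} to be the endpoint of the current edge
$\omega_j$ having the color of the most recently visited such site.

The first pivot is an endpoint of $\sigma_j$. The pivot changes only at a crossing, when it moves
across the edge of $F_k$ that was selected on the last departure from the previous level-$j$
site. Consequently,
\begin{equation}\label{eq:distance}
d_G\left(\rho,(x,\omega)\right)\geq L\cdot d_{F_k}(\sigma_j,\omega_j)\,,
\end{equation}
where the distance between two edges is the least distance between their endpoints.

For the random walk, the time of the $k$th crossing has mean at most $L^2/4+kL^2\leq t/2$. So
with probability at least $\frac12$, there are $m\geq k$ crossings by time $t$. Condition on a
projected trajectory with this property. The pivot then performs $m$ steps of simple random walk
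on $F_k$.

Write $X_t=(x,\omega)$. If $d_{F_k}(\sigma_j,\omega_j)\leq k/20$, the final pivot is one of the
at most $2^{k/20+3}$ vertices within distance $k/20+1$ of $\sigma_j$. By \eqref{eq:spread}, this
has conditional probability at most $2^{3-k/30}\leq\frac12$. In view of \eqref{eq:distance}, we
have $|X_t|\geq kL/20$ with probability at least $\frac14$, and so
$M_t\geq(kL/40)^2\geq kt/160^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
For (1), let the $K_j$ be i.i.d.\ with $\Pr(K_j=k)$ proportional to $(2A)^{-k}$. Then
$\E[A^{K_j}]<\infty$, so \eqref{eq:volume} gives annealed polynomial growth. Fix a sequence
$t_n\to\infty$ and an integer $k\geq120$. There are infinitely many $j$ for which
$[k4^{j+2},k4^{j+3})$ contains some $t_n$, and almost surely one of them has $K_j=k$.
Lemma~\ref{lem:escape} then yields $\sup_nM_{t_n}/t_n\geq k/160^2$, and $k$ was arbitrary.

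For (2), let $K_j=j$ when $j$ is a power of two, and $K_j=1$ otherwise. Then
$\sum_{j\leq J}K_j\leq3J+1$, so the right-hand side of \eqref{eq:volume} is bounded by a fixed
polynomial in $r$. For every power of two $j\geq128$, Lemma~\ref{lem:escape} applies at time
$t=j4^{j+2}$. Since $\log t\leq2j$, it gives $M_t\geq t\log t/(2\cdot160^2)$.
\end{proof}

\end{document}
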